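\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\SP}{\mathrm{SS}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\seeapp}[1]{\noindent\emph{Proof.} See Appendix~\ref{#1}.\hfill$\square$\par\medskip}

\title{Optimal Algorithmic Recommendations\\ for All Welfare Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm recommends one of several privately informed sellers to a buyer who is free to decline. Ichihashi and Smolin (2026) find the optimal algorithm for buyer-aligned objectives and leave the general seller-aligned problem open. We characterize the optimal algorithms for all welfare weights, any number of sellers, and any value distribution, without regularity conditions on costs. Every optimal algorithm selects the highest score, where a product's score is affine in its value and the coefficients depend only on its own price. The coefficients solve a convex program. For each seller-aligned weight and each number of sellers, we also find the exact worst-case loss from using algorithms in place of mechanisms.
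\end{abstract}

\section{Introduction}

A recommendation rule that is fixed before sellers choose their prices can reward and punish those prices in ways that the buyer alone could not. How much can such a rule achieve, and what should it look like?

Ichihashi and Smolin (2026) pose these questions in a market with one buyer and several sellers who know their own costs. The algorithm sees values and prices. It cannot make transfers, and the buyer can reject its advice. Their main theorem covers regular cost distributions and designers who weight the buyer at least as heavily as the sellers. For these designers, the optimal algorithm reproduces the optimal direct mechanism and selects the highest value net of weighted virtual cost. The proof works because buyer obedience can be ignored. When sellers carry more weight, obedience binds and the equivalence fails. They solve that case when values are commonly known or there is one seller, and leave the general case open.

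Our first result characterizes the optimum for every vector of welfare weights. An optimal algorithm exists, and every optimal algorithm selects a product with the highest score
\[
\hat a_j(p_j)\,v_j+\hat b_j(p_j),
\]
or no product if all scores are negative. The slope equals the buyer's welfare weight, except at prices that leave the buyer indifferent, where it can be larger. The coefficients come from a convex minimization problem whose value is the designer's optimal payoff, and we give necessary and sufficient conditions for optimality. Virtual-cost scoring is the special case in which the slope is constant. We solve a duopoly example in which the slope cannot be constant.

Our second result measures how badly the equivalence can fail. With $J$ sellers and weight $1-\lambda$ on the buyer relative to the sellers, algorithms attain at least the fraction
\[
\rho_J(\lambda)=\Bigg(\sum_{k=0}^{J-1}\ \prod_{i=1}^{k}\frac{i\lambda}{1+i\lambda}\Bigg)^{-1}
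\]
of the optimal mechanism's value. No larger fraction can be guaranteed.

We then draw two implications. If the ratios $F_j/f_j$ of the cost distributions to their densities are strictly increasing, every seller-optimal algorithm leaves the buyer with nothing, however many sellers compete. And if values have a positive joint density, any tilt toward competing sellers makes the optimal algorithm induce trades in which cost exceeds value. Such trades never occur at a buyer-aligned optimum.

\medskip
\noindent\emph{Related literature.} The model, the implementation lemma, and the argument that verifies obedience for pointwise monotone rules are due to Ichihashi and Smolin (2026). Their solution builds on Myerson (1981) and Baron and Myerson (1982). With known values, the seller-optimal problem is close to the weak-cartel problem of McAfee and McMillan (1992). Zhang (2026) studies procurement with one ex ante participation constraint for the buyer. Our problem has one constraint for each type of each seller, and values are a random state on which the designer can condition.

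Describing optimal mechanisms by virtual scores obtained from a separation argument is a familiar idea; see Cai, Daskalakis, and Weinberg (2012) for finite type spaces. Our verification conditions are in the spirit of Dworczak and Martini (2019). The main difficulty here is to prove that multipliers exist. Obedience cannot be uniformly slack near the highest costs, so the usual interior-point condition fails.

At $\lambda=1$, our bound is the harmonic bound from the money-burning literature, which was started by Hartline and Roughgarden (2008) and developed by Ganesh and Hartline (2025). Ezra (2026) proves the exact harmonic constant with a prior-free mechanism. That endpoint is therefore not new. Our second result adds the exact constant for every intermediate weight.

\section{Model}

We use the model of Ichihashi and Smolin (2026). A buyer wants at most one product from sellers $j=1,\dots,J$. Her values $\vv\in[0,1]^J$ have an arbitrary joint distribution $G$. The top of the support of $v_j$ is $\bar v_j>0$. Costs $c_j\in[0,1]$ are independent of each other and of $\vv$, and $c_j$ has distribution $F_j$ with a density $f_j$ that is positive on $(0,1)$. We make no assumption on virtual costs. Option $0$ is no purchase.

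\paragraph{Timing.} The designer announces an \emph{algorithm}, a measurable map from value and price profiles to lotteries over $\{0,1,\dots,J\}$. Each seller learns her cost and posts a price. The buyer sees only the recommended product and its price, and either buys it or buys nothing. A sale by $j$ gives $v_j-p_j$ to the buyer and $p_j-c_j$ to seller $j$. All other payoffs are zero. We consider perfect Bayesian equilibria.

\paragraph{Objective.} Let $\BS$ be expected buyer surplus, $\Pi_j$ seller $j$'s expected profit, $\SP=\sum_j\Pi_j$, and $\TS=\BS+\SP$. For arbitrary real weights $(\beta,\sigma_1,\dots,\sigma_J)$, the designer maximizes
\[
W=\beta\,\BS+\sum_j\sigma_j\Pi_j .
\]
An \emph{optimal algorithm} is an algorithm, together with an equilibrium, that maximizes $W$. The \emph{buyer-aligned} objectives have $\beta=1$ and $\sigma_j=1-\alpha$ with $\alpha\in[0,1]$. The \emph{seller-aligned} objectives are
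\[
W_\lambda=\SP+(1-\lambda)\BS=(1-\lambda)\TS+\lambda\,\SP,\qquad \lambda\in(0,1].
\]

\section{Analysis}

\subsection{Implementable Allocations}

An \emph{allocation rule} $q$ specifies trade probabilities $q_j(\vv,\cc)\ge0$ with $\sum_jq_j\le1$. Define
\[
Q_j(c)=\E[q_j\mid c_j=c],\qquad V_j(c)=\E[v_jq_j\mid c_j=c],\qquad U_j(c)=\int_c^1Q_j(x)\dd x,
\]
and let $T_j(c)=cQ_j(c)+U_j(c)$ and $B_j=V_j-T_j$. Thus $U_j$ is interim profit, $T_j$ is interim revenue, and $B_j$ is the buyer's gain from type $c$ of seller $j$. We call $q$ \emph{implementable} if, outside a null set of types, each $Q_j$ is nonincreasing and each $B_j$ is nonnegative.

\begin{lemma}[Ichihashi and Smolin, 2026]\label{lem:impl}
The allocation rule of any algorithm and equilibrium is implementable, with interim profits $U_j$ and buyer surplus $\sum_j\E[B_j(c_j)]$. Conversely, for any implementable rule, some algorithm and equilibrium yield these payoffs.
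\end{lemma}
\seeapp{app:impl}

We take $Q_j$ right-continuous with $Q_j(1)=0$, and write $Q_j(c)=\pi_j((c,1])$ for a measure $\pi_j$ on $(0,1]$. Then
\begin{equation}\label{eq:pi}
U_j(c)=\int(p-c)^+\dd\pi_j(p),\qquad T_j(c)=\int p\,\one\{c<p\}\dd\pi_j(p).
\end{equation}
Let $\bar U_j(c)=\E[(v_j-c)^+]$, the surplus that type $c$ could create without rivals. Because $U_j+B_j\le\bar U_j$ almost everywhere, continuity gives $U_j\le\bar U_j$ everywhere.

\subsection{Optimal Algorithms}

\begin{definition}[Scoring System]
A \emph{scoring system} consists of functions $a_j,b_j\in L^1(F_j)$ and a finite nonnegative measure $m_j$ on $[0,1]$ for each seller. Its scores are $s_j(v,c)=a_j(c)v+b_j(c)$ and $s_0=0$. It is \emph{admissible} if, for every $j$, $a_j\ge\beta$ and
\[
H_j(p):=\int_0^p\big[s_j(p,c)-\sigma_j(p-c)\big]\dd F_j(c)+\int(p-z)^+\dd m_j(z)\ \ge0\qquad\text{for all }p\in[0,1].
\]
Its \emph{cost} is
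\[
D=\E\Big[\max_{0\le j\le J}s_j(v_j,c_j)\Big]+\sum_j\int\bar U_j\dd m_j .
\]
\end{definition}

To read the constraint, imagine offering seller $j$ the price $p$ in a state in which her product is worth exactly $p$. The scores of the types who accept must cover their weighted profit. The measure $m_j$ relaxes this requirement at a cost, and it is used only where a type earns the maximal profit $\bar U_j$. Admissibility is a system of linear inequalities, and $D$ is convex.

\begin{theorem}[Optimal Algorithms]\label{thm:main}
For all weights $(\beta,\sigma_1,\dots,\sigma_J)$, an optimal algorithm exists, and its value $W^*$ equals the minimum of $D$ over admissible scoring systems. This minimum is attained.

Fix any minimizer. An implementable allocation rule, and in particular the rule of any algorithm and equilibrium, is optimal if and only if:
\begin{enumerate}
\item[(i)] the selected option maximizes $s_j(v_j,c_j)$ over $j\in\{0,\dots,J\}$ almost surely;
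\item[(ii)] $B_j(c)=0$ for almost every $c$ with $a_j(c)>\beta$;
\item[(iii)] $H_j=0$ on the support of $\pi_j$;
\item[(iv)] $U_j=\bar U_j$ on the support of $m_j$.
\end{enumerate}
Moreover, if any admissible system and any implementable rule satisfy (i)--(iv), then both are optimal.
\end{theorem}
\seeapp{app:main}

The difference $a_j(c)-\beta$ is the shadow price of buyer obedience at type $c$. When it is positive, the algorithm steers high-value buyers toward that type so that her price remains acceptable. Condition (iii) takes the place of ironing: $Q_j$ is constant wherever $H_j>0$.

Outside the intervals on which $Q_j$ is constant, the multipliers determine the intercept. Let $M_j(c)=\int_0^ca_j\dd F_j+m_j([0,c])$. The function $H_j$ is absolutely continuous, and
\begin{equation}\label{eq:Hprime}
H_j'(c)=s_j(c,c)f_j(c)+M_j(c)-\sigma_jF_j(c)\qquad\text{almost everywhere.}
\end{equation}
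Because $H_j'=0$ almost everywhere on $\{H_j=0\}$, almost every type in the support of $\pi_j$ has the score
\begin{equation}\label{eq:score}
s_j(v,c)=a_j(c)(v-c)+\frac{\sigma_jF_j(c)-M_j(c)}{f_j(c)} .
\end{equation}
For a buyer-aligned objective, the choice $a_j\equiv1$ and $m_j=0$ turns \eqref{eq:score} into $v-c-\alpha F_j(c)/f_j(c)$ and makes $H_j\equiv0$. With regular virtual costs, maximizing this score is implementable, and we recover Theorem~1 of Ichihashi and Smolin (2026).

The algorithm observes prices rather than costs. The next result restates the theorem in those terms.

\begin{corollary}[Price-Dependent Scores]\label{cor:price}
\leavevmode
\begin{enumerate}
\item For every optimal algorithm, there are functions $\hat a_j\ge\beta$ and $\hat b_j$ such that, almost surely, the buyer ends up with an option that maximizes $\hat a_j(p_j)v_j+\hat b_j(p_j)$, where option $0$ scores zero. Almost surely, $\hat a_j(p_j)>\beta$ only if the buyer's expected gain from seller $j$ at price $p_j$ is zero.
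\item If $\beta>0$ and $G$ has a density, all optimal algorithms induce the same deterministic allocation almost surely.
\item The set of attainable vectors $(\BS,\Pi_1,\dots,\Pi_J)$ is compact and convex. Its support function in the direction $(\beta,\sigma_1,\dots,\sigma_J)$ is $\min D$.
\end{enumerate}
\end{corollary}
\seeapp{app:price}

\begin{example}[Duopoly with an Uncertain Common Value]\label{ex}
Two sellers have uniform costs and a common value $v$, which is $1/2$ or $1$ with equal probability. Let $t\approx0.83$ solve $(1-t)\Delta_H=(t-\frac12)\Delta_L$, where
\[
\Delta_H=t+\frac12+\frac{\ln(1-t)}{2t},\qquad \Delta_L=2(1-t)+\frac{\ln(2t-1)}{2}.
\]
Let $h(c)=c+\frac12\ln(1-c)$. The following rule is optimal for every $\lambda\in[\frac12,1]$.
\begin{itemize}
\item If $v=1$ and both costs are at most $t$, seller $j$ trades with probability $\frac12+(h(c_j)-h(c_k))/t$, where $k$ is her rival. If $v=1$ and some cost exceeds $t$, the lower-cost seller trades.
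\item If $v=\frac12$, only the lower-cost seller can trade. If her cost is $c\le t$, she trades for sure. Otherwise she trades with probability $\frac1{1-c}\int_c^1\frac{1-u}{u-1/2}\dd u$.
\end{itemize}
The buyer gets zero and the sellers get about $0.372$. They could get at most $11/32\approx0.344$ without trades in which cost exceeds value. The supporting slope increases on $[0,t]$ and decreases on $[t,1]$, and no minimizer of $D$ has a constant slope. Appendix~\ref{app:ex} verifies these claims.\hfill$\lozenge$
\end{example}

\subsection{Algorithms versus Mechanisms}

Consider direct mechanisms that are incentive compatible, individually rational for the sellers, and give the buyer a nonnegative ex ante payoff. Because $W_\lambda=\TS-\lambda\BS$, no such mechanism exceeds the first-best surplus $\TS^*=\E[\max_j(v_j-c_j)^+]$. As Ichihashi and Smolin (2026, Claim~2) observe, the efficient mechanism attains $\TS^*$ if a lump sum moves the buyer's surplus to the sellers. Let $W_\lambda^*$ be the value of the optimal algorithm.

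\begin{theorem}[Worst-Case Loss]\label{thm:ratio}
For every $J\ge1$ and $\lambda\in(0,1]$,
\[
\inf_{G,F_1,\dots,F_J}\frac{W_\lambda^*}{\TS^*}=\rho_J(\lambda).
\]
The guarantee is achieved by the following rule. Rank the sellers by $v_j-c_j$, and let the seller in position $k$ trade with probability
\[
x_k=\rho_J(\lambda)\prod_{i=1}^{k-1}\frac{i\lambda}{1+i\lambda},
\]
provided that her value exceeds her cost.
\end{theorem}
\seeapp{app:ratio}

The ratio tends to one as $\lambda\to0$, so the equivalence of algorithms and mechanisms degrades continuously. With two sellers it equals $(1+\lambda)/(1+2\lambda)\ge2/3$. For any number of sellers it exceeds $1-\lambda$, and at $\lambda=1$ it is $1/(1+\frac12+\dots+\frac1J)$. The allocation rule in the theorem does not depend on the distributions, although the prices that implement it do.

\section{Economic Implications}

\subsection{Surplus Extraction}

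With a single seller, the seller-optimal algorithm extracts all of the buyer's surplus. Competition might seem to protect the buyer, because the efficient allocation leaves her the second-highest surplus. Under a standard condition on costs, it does not.

\begin{proposition}[Full Extraction]\label{prop:extract}
Suppose each $F_j/f_j$ is strictly increasing on $(0,1)$. For every $J$ and $G$, every algorithm that maximizes $\SP$ gives the buyer zero surplus.
\end{proposition}
\seeapp{app:extract}

Where obedience is slack, the seller-optimal score ignores value and reflects only rents. The designer then prefers higher-cost types, because trading with them raises the rents of all lower types. She shifts trade toward them until obedience binds.

\subsection{Wasteful Trade}

Call a trade \emph{wasteful} if $v_j<c_j$. The known-value solution of Ichihashi and Smolin (2026) has no wasteful trade, and one might try to apply it value by value. The next result shows that this is never optimal when values have a positive joint density.

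\begin{proposition}[Wasteful Trade]\label{prop:waste}
Suppose $J\ge2$ and $G$ has a density that is positive on $(0,1)^J$. For every $\lambda\in(0,1]$, every optimal algorithm induces wasteful trade with positive probability. The optimal value would be strictly lower if $\vv$ were made public before prices are set.
\end{proposition}
\seeapp{app:waste}

A slightly wasteful trade destroys little surplus, but it raises the rents of all lower-cost types. It therefore serves as a substitute for the transfer that the algorithm cannot make. It requires a buyer who does not know her value. By contrast, under regularity the buyer-aligned optimal allocation does not depend on $G$, so making values public costs nothing.

\section{Conclusion}

Optimal recommendation algorithms have the same form for all welfare weights: they rank products by scores that are affine in value. Buyer obedience enters through the slopes, and its worst-case cost is given by $\rho_J(\lambda)$. In general, the coefficients are characterized by a convex program and not by a closed formula. We have also kept two assumptions of the original model: costs are independent, and the buyer can purchase only the recommended product.

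\appendix
\section{Proofs}

We omit the subscript $j$ when an argument concerns one seller. We write
\[
I(p)=\int_0^p(p-c)\dd F(c)=\int_0^pF(c)\dd c .
\]

\subsection{Proof of Lemma~\ref{lem:impl}}\label{app:impl}

Lemma~1 of Ichihashi and Smolin (2026) is this statement with monotonicity of $Q_j$ and $B_j\ge0$ required at every type. It remains to repair null sets.

Let $Q_j$ be the right-continuous version. Let $Z_j\ni1$ be a null set outside which the interim allocation equals this version and $B_j\ge0$. If exactly one seller has $c_j\in Z_j$, let her trade on the top $Q_j(c_j)$-quantile of $v_j$, and let nobody else trade. If several do, let nobody trade. Interim outcomes outside $Z_j$ do not change.

Let $\Gamma_j(x)$ be the integral of $v_j$ over its top $x$-quantile. This function is continuous, and $T_j\le V_j\le\Gamma_j(Q_j)$ outside $Z_j$. Taking limits from the right gives $T_j\le\Gamma_j(Q_j)=V_j$ on $Z_j\setminus\{1\}$, and $T_j(1)=V_j(1)=0$.\qed

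\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\noindent\textbf{Step 1 (Verification).} Take any scoring system and any implementable $q$. By \eqref{eq:pi} and Fubini's theorem,
\[
\int(aT+bQ)\dd F=\int\!\!\int_0^ps(p,c)\dd F(c)\dd\pi(p)=\int H\dd\pi+\sigma\Pi-\int U\dd m .
\]
Also, $\E[q_js_j]=\int(aV+bQ)\dd F$ and $V=T+B$. Hence
\begin{multline}\label{eq:gap}
D-W(q)=\E\Big[\max_{0\le j\le J}s_j-\sum_jq_js_j\Big]\\
+\sum_j\Big\{\int(a_j-\beta)B_j\dd F_j+\int H_j\dd\pi_j+\int(\bar U_j-U_j)\dd m_j\Big\}.
\end{multline}
For an admissible system, every term on the right is nonnegative. Since $H_j$, $U_j$, and $\bar U_j$ are continuous, all terms vanish if and only if (i)--(iv) hold. It therefore suffices to show that the maximum $W^*$ is attained and that some admissible system has $D\le W^*$.

\medskip\noindent\textbf{Step 2 (Existence and approximate multipliers).} If $q$ is implementable, then $cQ(c)\le V(c)\le\bar vQ(c)$ almost everywhere, so types above $\bar v$ do not trade. We work in the Hilbert space $\prod_jL^2([0,\bar v_j),F_j)^2$ of profiles $x=(Q_j,V_j)_j$, and extend all functions by zero on $[\bar v_j,1]$.

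Let $\mathcal X$ be the set of profiles induced by allocation rules with $q_j=0$ whenever $c_j\ge\bar v_j$. It is convex and weakly compact, because it is a continuous linear image of a closed, bounded, convex set in $L^2$. Let $\mathcal K$ be the convex cone of profiles with $Q_j$ nonnegative and nonincreasing and $V_j\ge T_j$. The implementable profiles form the set $\mathcal X\cap\mathcal K$. On $\mathcal K$, the objective is the linear function
\[
W(x)=\sum_j\Big\{\beta\int(V_j-cQ_j)\dd F_j+(\sigma_j-\beta)\int_0^1F_jQ_j\dd c\Big\}.
\]
Monotonicity gives $F_j(c)Q_j(c)\le\|Q_j\|_2$. By dominated convergence along almost everywhere convergent subsequences, $\mathcal K$ is closed and $W$ is continuous on $\mathcal K$. Thus $\mathcal C=\{(x,w):x\in\mathcal K,\ w\le W(x)\}$ is a closed convex cone, and so it is weakly closed. It follows that $W$ attains a maximum $W^*\ge0$ on $\mathcal X\cap\mathcal K$.

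For each $n$, the weakly compact convex set $\mathcal X\times\{W^*+1/n\}$ is disjoint from $\mathcal C$. Hence some functional $\tau w-\langle y,x\rangle$ is positive on this set and nonpositive on $\mathcal C$. Because $0\in\mathcal X$, we have $\tau>0$, and we normalize $\tau=1$. Write
\[
\langle y,x\rangle=\sum_j\int(a_j^nV_j+b_j^nQ_j)\dd F_j,\qquad s_j^n(v,c)=a_j^n(c)v+b_j^n(c).
\]
Apply $\langle y,x\rangle\ge W(x)$ to profiles with $Q=0$ and $V\ge0$, and to profiles with $Q=\one\{c<p\}$ and $V=pQ$. Then maximize $\langle y,x\rangle$ over $\mathcal X$. We obtain
\begin{equation}\label{eq:approx}
a^n\ge\beta\ \text{ on }[0,\bar v),\qquad \int_0^ps^n(p,c)\dd F(c)\ge\sigma I(p)\ \text{ for }p\le\bar v,\qquad \E\Big[\max_{0\le j\le J}s_j^n\Big]\le W^*+\frac1n .
\end{equation}

\medskip\noindent\textbf{Step 3 (Passing to the limit).} Fix $p<\bar v$. Integrating $s^n(v,c)=s^n(p,c)+(v-p)a^n(c)$ over $\{c\le p<v\}$ gives
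\[
W^*+1\ge\Pr[v>p]\,\sigma I(p)+\bar U(p)\int_0^pa^n\dd F .
\]
Since $\bar U(p)>0$ and $a^n\ge\beta$, the sequence $a^n$ is bounded in $L^1([0,p],F)$. The inequality $b^n(c)\le s^n(v,c)^++|\beta|$ bounds the positive part of $b^n$ in $L^1$, and \eqref{eq:approx} bounds $\int_0^pb^n\dd F$ from below. Thus $b^n$ is also bounded in $L^1([0,p],F)$.

The theorem of Koml\'os (1967) states that an $L^1$-bounded sequence has a subsequence such that the Ces\`aro means of all its further subsequences converge almost everywhere to one integrable limit. Apply it to each coefficient, diagonalize over $p\uparrow\bar v$, and replace the sequence by the resulting means. By convexity, the first two parts of \eqref{eq:approx} still hold, and $\limsup_n\E[\max_js_j^n]\le W^*$. Now $(a^n,b^n)\to(a,b)$ almost everywhere on $[0,\bar v)$, where $a\ge\beta$ and both limits are integrable on every $[0,p]$ with $p<\bar v$. Let $s$ be the limit score.

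Some mass may be lost in this limit, and we recover it as follows. Let
\[
A_j^n=\{c:|a_j^n-a_j|+|b_j^n-b_j|>1\},\qquad\delta_n=\sum_jF_j(A_j^n)\to0,
\]
and define
\[
\varphi_j^n(p)=\int_{A_j^n}\big(s_j^n(p,c)+|\beta|p\big)^+\dd F_j(c).
\]
Each $\varphi_j^n$ is nonnegative, nondecreasing, and convex. Keep only the events in which at most one seller has $c_j\in A_j^n$. Independence gives
\[
\E\big[\max_js_j^n\big]\ge\E\big[\max_js_j^n\cdot\one\{c_k\notin A_k^n\text{ for all }k\}\big]+(1-\delta_n)\sum_j\E[\varphi_j^n(v_j)]-|\beta|\delta_n .
\]
In particular, $\varphi^n(p)\Pr[v\ge p]$ is bounded for large $n$. By Helly's theorem, along a subsequence each $\varphi^n$ converges on $[0,\bar v)$ to a nonnegative, nondecreasing, convex function $\varphi$. Set $\varphi(\bar v)=\varphi(\bar v-)$, which is at most $\liminf_n\varphi^n(\bar v)$. We can write $\varphi(p)=k+\int(p-z)^+\dd m(z)$, with $k\ge0$ and $m$ a locally finite measure on $[0,\bar v)$. Fatou's lemma gives
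\begin{equation}\label{eq:limitcost}
\E\big[\max_js_j\big]+\sum_j\Big(k_j+\int\bar U_j\dd m_j\Big)\le W^* .
\end{equation}
For $p<\bar v$, \eqref{eq:approx} implies $\sigma I(p)\le\int_{[0,p]\setminus A^n}s^n(p,c)\dd F(c)+\varphi^n(p)$. The integrand is dominated by $|a|+|b|+1$. Therefore
\[
\tilde H(p):=\int_0^ps(p,c)\dd F(c)+\varphi(p)-\sigma I(p)\ge0\qquad\text{for }p<\bar v .
\]

\medskip\noindent\textbf{Step 4 (The top of the cost interval).} We next make the coefficients integrable and extend them to $[0,1]$. Let $M(p)=\int_0^pa\dd F+m([0,p])$ and $C=|\sigma|+\beta^+$. The function $M-\beta F$ is nondecreasing, so there are two cases.

If $M(\bar v-)<\infty$, then $a$ is integrable and $m$ is finite. Also $b$ is integrable, because \eqref{eq:limitcost} bounds its positive part and $\tilde H\ge0$ bounds $\int_0^pb\dd F$ from below. Set $x=\bar v$, and add to $m$ an atom at $x$ large enough that $M(x)\ge C$. The atom costs nothing because $\bar U(\bar v)=0$.

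If $M(\bar v-)=\infty$, choose $x_0\in(0,\bar v)$ with $M\ge C$ on $[x_0,\bar v)$. Let $x$ maximize $(\bar v-x_0)F(c)-c$ over $c\in[x_0,\bar v]$. This function is larger at $x_0$ than at $\bar v$, so $x<\bar v$.

In both cases $\tilde H(x)\ge0$, $M(x)\ge C$, and
\[
(\bar v-p)\big(F(p)-F(x)\big)\le p-x\qquad\text{for all }p\in(x,1].
\]
Delete $m$ above $x$, and set $s(v,c)=\beta^+(v-\bar v)$ for $c>x$. This score has slope at least $\beta$ and is nonpositive on the support of $v$, so \eqref{eq:limitcost} still holds. For $p>x$,
\begin{align*}
\tilde H(p)&=\tilde H(x)+(p-x)M(x)-\beta^+(\bar v-p)\big(F(p)-F(x)\big)-\sigma\big(I(p)-I(x)\big)\\
&\ge(p-x)\big(M(x)-C\big)\ge0 .
\end{align*}

\medskip\noindent\textbf{Step 5 (Removing the constant).} Now $\tilde H$ is nonnegative and absolutely continuous on $[0,1]$, with $\tilde H(0)=k$. Let $L(p)=\min\{k,\int_0^p|\tilde H'|\}$. Drop the constant $k$ and add $L'/f\ge0$ to $b$. The resulting system has $H=\tilde H-k+L\ge0$, so it is admissible. The expected maximal score rises by at most $\int_0^1L'\le k$ for each seller. By \eqref{eq:limitcost}, $D\le W^*$.\qed

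\subsection{Proof of Corollary~\ref{cor:price}}\label{app:price}

\emph{Part 1.} In equilibrium, the buyer's expected gain from seller $j$ is nonnegative at almost every posted price, and $B_j(c)$ is its average over the prices posted by type $c$. Thus (ii) says that, almost surely, $a_j(c_j)>\beta$ implies a zero gain at $p_j$.

Conditional on prices, costs are independent of each other, of $\vv$, and of the purchase outcome. Hence there are measurable maps $\hat c_j(p_j,u_j)$, with independent uniform $u_j$, such that replacing each $c_j$ by $\hat c_j(p_j,u_j)$ preserves the joint distribution of values, costs, prices, and outcomes. By Fubini's theorem, we can fix $(u_1,\dots,u_J)$ so that (i) and the property above hold almost surely after this replacement. Set $\hat a_j(p)=a_j(\hat c_j(p,u_j))$ and $\hat b_j(p)=b_j(\hat c_j(p,u_j))$.

\emph{Part 2.} All slopes are positive. For each $\cc$, ties therefore occur on finitely many hyperplanes of value profiles, which have probability zero. Condition (i) then determines the allocation.

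\emph{Part 3.} By Step 2 above, applied to both signs of the weights, each payoff is linear and weakly continuous on the weakly compact convex set $\mathcal X\cap\mathcal K$. Theorem~\ref{thm:main} gives the support function.\qed

\subsection{Derivations for Example~\ref{ex}}\label{app:ex}

The expression $(1-t)\Delta_H-(t-\frac12)\Delta_L$ is positive at $t=0.8$ and negative at $t=0.85$. We take a root in this interval, where $\Delta_H,\Delta_L>0$. On $[0,0.85]$, the values of $h$ differ by less than $0.26<t/2$. Also, $(1-u)/(u-\frac12)\le1$ for $u\ge3/4$. All stated probabilities therefore lie in $[0,1]$.

\emph{Implementability.} Let $x_H(c)$ and $x_L(c)$ be the interim trade probabilities at $v=1$ and $v=\frac12$, and let $\bar h$ be the mean of $h$ on $[0,t]$. Then
\[
(x_H,x_L)=\begin{cases}\big(1-\frac t2+h(c)-\bar h,\ \ 1-c\big)&\text{if }c\le t,\\[3pt]
\big(1-c,\ \ \int_c^1\frac{1-u}{u-1/2}\dd u\big)&\text{if }c>t.\end{cases}
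\]
At $t$, these functions jump down by $\Delta_H$ and $\Delta_L$. The function $Q=(x_H+x_L)/2$ is strictly decreasing: its derivative is $-1/(4(1-c))$ below $t$, and both terms decrease above $t$. We have $B(1)=0$ and
\[
2\dd B=(1-c)\dd x_H+\big(\tfrac12-c\big)\dd x_L .
\]
The right side vanishes on both pieces by differentiation, and at $t$ by the choice of $t$. Hence $B\equiv0$.

\emph{Optimality.} Let $\theta=(1-t)^2/(2-4(1-t)^2)$, and define
\[
N(c)=\frac{\theta c}{1-c}\ \text{ for }c\le t,\qquad N(c)=\frac14-\frac{\theta\,(t-1/2)^2}{(1-t)^2\,(c-1/2)}\ \text{ for }c>t .
\]
This function is continuously differentiable. Take $m=0$ and
\[
s(v,c)=\frac v2+\frac{\partial}{\partial c}\big[N(c)(v-c)\big].
\]
Then $H\equiv0$. The slope $a=\frac12+N'$ is at least $\frac12\ge1-\lambda$, increases on $[0,t]$, and decreases on $[t,1]$. On $[0,t]$, $s(1,c)=\frac12+\theta$ is constant, and $s(\frac12,c)=s(1,c)-a(c)/2$ decreases to zero. On $[t,1]$, $s(\frac12,c)=0$, and $s(1,c)=a(c)/2$ is positive and decreasing. The rule thus satisfies (i)--(iv).

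Suppose that some minimizer had a constant slope $a$ for some seller. Since $\sup x_H<1$, we have $U<\bar U$ on $[0,1)$, so $m$ vanishes there. Then \eqref{eq:score} gives $s=av+(1-2a)c$. The randomization at $v=1$ requires $s(1,\cdot)$ to be constant on $[0,t]$, so $a=\frac12$. But then $s>0$ and trade always occurs, which is false.

\emph{Payoffs.} With uniform costs, $\E[U]=\E[cQ]$, so profit is half of revenue. Hence $\SP\le\frac12\E[v\sum_jq_j]$, with equality if $\BS=0$. This gives
\[
\SP=\frac14+\frac18\Big(1-(1-t)^2+2\int_t^1x_L\dd c\Big)\approx0.372 .
\]
Without wasteful trade, the probability of trade at $v=\frac12$ is at most $\frac34$, so $\SP\le\frac{11}{32}$.\qed

\subsection{Proof of Theorem~\ref{thm:ratio}}\label{app:ratio}

\emph{Lower bound.} The probabilities $x_k$ are decreasing and sum to one. Thus $q_j$ is nonincreasing in $c_j$ and vanishes for $c_j\ge v_j$, which implies
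\[
\int_{c_j}^1q_j(\vv,x,\cc_{-j})\dd x\le(v_j-c_j)\,q_j(\vv,\cc).
\]
Taking expectations shows that the rule is implementable.

Let $y_1\ge\dots\ge y_J$ be the ordered numbers $(v_j-c_j)^+$, and let $y_{J+1}=0$. Realized total surplus is $\sum_ix_iy_i$. For the seller in position $k$, the integral above equals $\sum_{i\ge k}x_i(y_i-y_{i+1})$. Summing over $k$ gives $\SP=\E[\sum_iix_i(y_i-y_{i+1})]$. Therefore
\[
W_\lambda=\E\Big[x_1y_1+\sum_{i=2}^J\big\{(1+(i-1)\lambda)x_i-(i-1)\lambda x_{i-1}\big\}y_i\Big].
\]
Each expression in braces is zero, so $W_\lambda=x_1\E[y_1]=\rho_J(\lambda)\TS^*$.

\emph{Upper bound.} Let $\lambda<1$, $\beta=1-\lambda$, and $\kappa=\lambda/\beta$. Take $v_j\equiv1$ and $F_j(c)=c^\kappa$. The system with $s_j=\beta v$ and $m_j=0$ has
\[
H_j(p)=\beta p^{\kappa+1}-\frac{p^{\kappa+1}}{\kappa+1}=0 .
\]
It is admissible, so $W_\lambda^*\le D=\beta$. Let $P_n=\int_0^1(1-c^\kappa)^n\dd c$, so that $\TS^*=1-P_J$. Integration by parts gives $P_n=P_{n-1}\,n\lambda/(n\lambda+\beta)$, with $P_0=1$. Hence
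\[
\TS^*=\sum_{n=1}^J(P_{n-1}-P_n)=\beta\sum_{n=1}^J\frac{P_{n-1}}{n\lambda+\beta}=\beta\sum_{n=1}^J\prod_{i=1}^{n-1}\frac{i\lambda}{1+i\lambda}=\frac{\beta}{\rho_J(\lambda)} .
\]
This proves the bound for $\lambda<1$. Because $\BS\ge0$, we have $W_1^*\le W_\lambda^*$ in each of these markets. Letting $\lambda\uparrow1$ proves the bound for $\lambda=1$.\qed

\subsection{Proof of Proposition~\ref{prop:extract}}\label{app:extract}

We begin with observations that are also used in the next proof. Fix a minimizer of $D$, an optimal algorithm, and a seller $j$. Let $S$ be the union of $\{0\}$ and the support of $\pi$, and let $\bar c=\max S$. Then $H=0$ on $S$ and $Q=0$ above $\bar c$.

Call each component of $(0,\bar c)\setminus S$ a \emph{pool}. On a pool, $Q$ is a positive constant and $U$ is affine. If a type in the pool optimally posts $p$ and sells with probability $d$, then $c\mapsto(p-c)d$ is a supporting line of $U$ at that type, which determines $d$ and $p$. Thus all types in a pool post the same price and receive the same allocation.

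Let $R=\max_{k\ne j}s_k(v_k,c_k)\ge0$, where the maximum includes option $0$. Call a type \emph{typical} if all almost-everywhere statements that we use hold for it. By (i), a typical type $c$ trades when $s(v_j,c)>R$ and does not trade when $s(v_j,c)<R$. Her allocation therefore maximizes $\E[(s(v_j,c)-R)q_j]$ over all functions of $(\vv,\cc_{-j})$ with values in $[0,1]$. Adding the resulting inequalities for two typical types $x$ and $y$ gives
\begin{equation}\label{eq:mono}
\big(a(y)-a(x)\big)\big(V(y)-V(x)\big)+\big(b(y)-b(x)\big)\big(Q(y)-Q(x)\big)\ge0 .
\end{equation}

Now let $\beta=0$ and $\sigma=1$. Suppose that the set $Z$ of typical types with $B>0$ has positive measure. Every $x\in Z$ has $a(x)=0$ by (ii), and has $b(x)\ge0$ because she sometimes trades. Also $U(x)<\bar U(x)$, so $m$ vanishes near $x$.

\emph{Case 1: $Z\cap S$ has positive measure.} Let $Z'$ be the set of points of $Z\cap S$ at which it has density one. The function $Q$ is strictly decreasing on $Z'$, so $b$ is nonincreasing on $Z'$ by \eqref{eq:mono}. By \eqref{eq:score},
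\[
b=\frac Ff\Big(1-\frac MF\Big)\qquad\text{on }Z'.
\]
If $M=0$ at two points of $Z'$, this contradicts the strict monotonicity of $F/f$. Otherwise choose $x\in Z'$ with $M(x)>0$, $F'(x)=f(x)>0$, and $M'(x)=a(x)f(x)=0$. The ratio $M/F$ has a negative derivative at $x$. For $y\in Z'$ slightly above $x$, we get $1-M(y)/F(y)>1-M(x)/F(x)\ge0$. Hence $b(y)>b(x)$, a contradiction.

\emph{Case 2: $Z$ has positive measure in a pool $(c_1,c_2)$.} Let $Q_0$ and $V_0$ be the values of $Q$ and $V$ on the pool, and let $\ell(y)=V_0-yQ_0\le\bar U(y)$. On the pool, $B=\ell-U$ is a positive constant, so $a=0$ almost everywhere there. Since $\ell(1)\le0=U(1)$, we have $c_2<1$. Choose $\eta>0$ such that $\ell>U$ on $[c_1,c_2+\eta)$. Then $m$ vanishes on this interval, and $M$ equals a constant $M_0\ge0$ on $[c_1,c_2]$.

Take typical types $x\in(c_1,c_2)$ and $y\in(c_2,c_2+\eta)$. Using $a(x)=0$ and $a(y)B(y)=0$, we rewrite \eqref{eq:mono} as
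\[
a(y)\big(U(y)-\ell(y)\big)+\big(s(y,y)-b(x)\big)\big(Q(y)-Q_0\big)\ge0 .
\]
The first term is nonpositive and $Q(y)<Q_0$, so $s(y,y)\le b(x)$. Let $b_0\ge0$ be the essential infimum of $b$ on the pool, and define
\[
g=\frac{b_0f+M_0}{F}-1 .
\]
Either $g$ is strictly decreasing or $g\equiv-1$. By \eqref{eq:Hprime}, $H'\ge Fg$ on the pool and $H'\le Fg+M-M_0$ on $(c_2,c_2+\eta)$. Since $H(c_2)=0$, $H\ge0$, and $M(c_2+)=M_0$, we must have $g(c_2+)\ge0$. Then $g>0$ on the pool, so $H(c_2)>H(c_1)=0$, a contradiction.

Types above $\bar c$ have $B=0$, so the two cases are exhaustive.\qed

\subsection{Proof of Proposition~\ref{prop:waste}}\label{app:waste}

Here $\beta=1-\lambda\ge0$ and $\sigma=1$. Let $q^e$ be the efficient rule, and let $R^e=\max_{k\ne j}(v_k-c_k)^+$. This rule is implementable, with
\[
B_j^e(c)=\E\big[R^e\,\one\{v_j-c>R^e\}\big].
\]
The function $B_j^e$ is continuous, nonincreasing, zero at $1$, and not identically zero. Thus an efficient algorithm leaves the buyer a positive surplus, and $W_\lambda=\TS-\lambda\BS$ implies $D=W_\lambda^*<\TS^*$ for a minimizing system.

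Suppose that some optimal implementable rule has no wasteful trade. We derive the contradiction $D\ge\TS^*$.

\medskip\noindent\textbf{Step 1 (Scores are nonpositive below cost).} Suppose $s_j(c,c)>0$ on a set of positive measure. Then, with positive probability, $s_j(v_j,c_j)>0$ while $v_k<c_k$ for all sellers $k$, including $j$. By (i), a wasteful trade occurs. Hence $s_j(c,c)\le0$ almost everywhere. Since $a_j\ge0$, the score is nonpositive whenever $v_j\le c_j$.

From now on we work with any optimal algorithm and use the notation of Appendix~\ref{app:extract}.

\medskip\noindent\textbf{Step 2 (Every seller faces competition).} Suppose at most one seller has a positive score with positive probability. Then $D=\sum_k(\E[s_k^+]+\int\bar U_k\dd m_k)$. The inequality $\E[H_k(v_k)]\ge0$ shows that each summand is at least $\E[(v_k-c_k)^+]$. Hence $D\ge\TS^*$, a contradiction.

So each seller $j$ has a rival $k$ and a number $r>0$ such that $s_k(1,c)>r$ on a set of types of positive measure. The score of each such type ranges over all of $(0,r)$ as $v_k$ varies. The other rivals have nonpositive scores when their values are below their costs. Because $G$ has a positive density, we conclude:
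\begin{quote}
$(*)$ The pair $(v_j,R)$ falls with positive probability in every nonempty open subset of $(0,1)\times(0,r)$, and in $O\times\{0\}$ for every nonempty open $O\subseteq(0,1)$.
\end{quote}

\noindent\textbf{Step 3 ($M\ge F$ on $[0,\bar c]\setminus\{1\}$).} By Step 1 and \eqref{eq:Hprime}, $H'\le M-F$. At any $x\in S\setminus\{1\}$ we have $H(x)=0$. Since $H\ge0$ and $M$ is right-continuous, $M(x)\ge F(x)$.

Consider a pool $(x,y)$, with common interim outcomes $Q_0$, $V_0$, and $T_0$. We have $yQ_0\le T_0\le V_0<Q_0$, so $y<1$. Two typical types $c,c'$ in the pool have the same allocation, so $s(v_j,c)<R<s(v_j,c')$ has probability zero. By $(*)$, the functions $\min\{s(\cdot,c)^+,r\}$ and $\min\{s(\cdot,c')^+,r\}$ coincide on $[0,1]$. If they are positive somewhere, the two affine scores agree on an interval and are therefore equal. Otherwise both scores are identically zero, because these types trade with positive probability. In either case the score, and hence $a$, is the same for almost all types in the pool.

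For $z\in(x,y]$, we have $U(z)\le V_0-zQ_0\le\bar U(z)$. Equality in the second inequality would require the pooled types to trade exactly when $v_j>z$. By $(*)$, their score would then be at least $r$ above $z$ and at most $0$ below $z$, which is impossible for an affine function. By (iv), $m$ vanishes on $(x,y]$. Thus $M-F$ is an affine function of $F$ on $[x,y]$. It is nonnegative at both ends, and hence throughout.

\medskip\noindent\textbf{Step 4 (Inactive types).} Suppose $\bar c<1$. On $[\bar c,1)$ we have $U=0<\bar U$, so $m$ vanishes there. Typical types above $\bar c$ never trade, so by $(*)$ their scores are nonpositive on $[0,1]$. Then $H(\bar c)=0$ and $H(1)\ge0$ give
\[
(1-\bar c)M(\bar c)\ge\int_{\bar c}^1F(c)\dd c .
\]
Replace the scores of types $c>\bar c$ by $\one\{F(c)>M(\bar c)\}(v-1)$. This leaves $D$ unchanged. For $p\in[\bar c,1)$, we now have $M(p)=\max\{M(\bar c),F(p)\}$ and
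\[
H(p)=(1-\bar c)M(\bar c)-(1-p)M(p)-\int_{\bar c}^pF(c)\dd c .
\]
If $M(p)=M(\bar c)$, this equals $\int_{\bar c}^p(M(\bar c)-F)\dd c\ge0$. Otherwise it is at least $\int_p^1F\dd c-(1-p)F(p)\ge0$. After this change, every seller has $H_j\ge0$ on $[0,1]$ and $M_j\ge F_j$ on $[0,1)$. The new slopes may be below $\beta$, but identity \eqref{eq:gap} does not require admissibility.

\medskip\noindent\textbf{Step 5 (Comparison with the first best).} Apply \eqref{eq:gap} to $q^e$, and use $\bar U_j-U_j^e\ge B_j^e$. We obtain
\[
D\ge\SP(q^e)+\sum_j\int B_j^e\dd M_j\ge\SP(q^e)+\sum_j\int B_j^e\dd F_j=\TS^* .
\]
The second inequality holds because $B_j^e$ is nonnegative and nonincreasing and $M_j\ge F_j$. This is the desired contradiction.

Finally, suppose that $\vv$ is public. Apply Lemma~\ref{lem:impl} conditional on each $\vv$ and average. Every equilibrium outcome is then the outcome of an implementable rule without wasteful trade. These rules form a weakly compact convex set, so, as in Step~2 of Appendix~\ref{app:main}, $W_\lambda$ attains a maximum over them. We have just shown that this maximum is strictly below $W_\lambda^*$.\qed

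\end{document}
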